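\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Witt}{\mathbb W}
\newcommand{\calA}{\mathcal A}
\newcommand{\calS}{\mathcal S}
\newcommand{\calI}{\mathcal I}
\newcommand{\Adm}{\operatorname{Adm}(\mu)}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Flag}{Flag}

\begin{document}

\title[A short proof of a theorem of G\"ortz and Yu]{The supersingular locus
with Iwahori level structure: a short proof of a theorem of G\"ortz and Yu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\"ortz and Yu on the dimension and
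the irreducible components of the supersingular locus in the Siegel modular
variety with Iwahori level structure. The dimension is bounded by counting
reflections. For even genus, the components of maximal dimension are found by
deforming Frobenius along a curve and computing one characteristic polynomial
of degree~$8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $k$ an algebraic closure of $\mathbb F_p$, and $g\ge 1$ an
integer. We write $\calA_I$ for the moduli space over $k$ of $g$-dimensional
principally polarized abelian varieties with Iwahori level structure at $p$,
and $\calS_I\subset\calA_I$ for its supersingular locus. The purpose of this
note is to give a short proof of the main theorem of G\"ortz and Yu
(\cite{GY2}, Theorem~1.1).

\begin{thm}[G\"ortz--Yu]\label{main}
\leavevmode
\begin{enumerate}
\item
For even $g$ we have $\dim\calS_I=g^2/2$. For odd $g$ we have
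\[
\frac{g(g-1)}{2}\le\dim\calS_I\le\frac{(g+1)(g-1)}{2}.
\]
\item
For even $g$, each irreducible component of $\calS_I$ of dimension $g^2/2$ is
isomorphic to the full flag variety of $\Sp_g\times\Sp_g$ over $k$.
\item
For odd $g$, the full flag variety of $\SL_g$ over $k$ occurs among the
irreducible components of $\calS_I$.
\end{enumerate}
\end{thm}

Components carry their reduced structure, the isomorphisms are isomorphisms of
schemes, and $p=2$ is allowed.

The original proof has two long steps. The first is the upper bound
$[g^2/2]$ for the dimension of the $p$-rank $0$ locus. In \cite{GY2},
Section~8, it is obtained by listing candidates for the maximal
Kottwitz--Rapoport (KR) strata of $p$-rank $0$, evaluating the
Iwahori--Matsumoto length formula on each, and applying an identity between
permutation statistics. Hamacher \cite{Ham} extended this method to all
$p$-ranks. We replace it by the following observation. The permutation of $2g$
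letters attached to a stratum of codimension $m$ is a product of at most $m$
reflections, and a reflection moves at most four letters. In $p$-rank $0$ all
letters are moved, so $m\ge g/2$.

The second long step is part (2). In \cite{GY2} it rests on the irreducibility
of all non-superspecial KR strata, which takes up Sections 3--7 and uses the
Ekedahl--Oort stratification, Raynaud's trick, the normality of Schubert
varieties and a connectedness theorem for Deligne--Lusztig varieties. Later,
G\"ortz, He and Nie \cite{GHN} gave a group-theoretic criterion for a whole
stratum to lie in the basic locus, from which Wang \cite{Wang} recovered the
list of supersingular KR strata. We need none of these results. When equality
holds in the count above, the permutation is a matching of $\{1,\dots,g\}$. If
two of its pairs lie side by side, an explicit deformation inside the stratum
has slopes $1/4$ and $3/4$. If no two pairs do, the stratum is superspecial.
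The further theorems of \cite{GY2} about arbitrary KR strata are thus bypassed,
and are not reproved here.

Several ingredients are due to others. The flag varieties of
Section~\ref{sec:flags} were found in \cite{GY1}; we include a direct proof of
the case we need. The argument for Proposition~\ref{odd} is that of
\cite{GY2}, Section~8. Deforming a $p$-divisible group by multiplying its
Frobenius by a variable matrix is Norman's method \cite{Norman}, and
Lemma~\ref{deform} is an elementary relative of Hoff's smoothness theorem
\cite{Hoff}. Reflection length also appears in the formula of X.~He and Q.~Yu
\cite{HY} for the dimension of $X(\mu,b)$ with $\mu$ sufficiently regular, a
hypothesis which excludes the present situation.

The note is organized as follows. Section~\ref{sec:prelim} recalls the KR
stratification. Section~\ref{sec:prank} contains the count of reflections and
its case of equality. In Section~\ref{sec:flags} we construct the flag
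varieties and prove parts (1) and (3) of the theorem. Part (2) is proved in
Section~\ref{sec:top}.

\section{Preliminaries about the KR stratification}\label{sec:prelim}

Everything in this section is standard.

\subsection{Notation}
The scheme $\calA_I$ classifies chains $A_0\to\dots\to A_g$ of isogenies of
degree $p$ between $g$-dimensional abelian schemes, with principal
polarizations $\lambda_0$, $\lambda_g$ of $A_0$, $A_g$ such that $\lambda_g$
pulls back to $p\lambda_0$, and with a symplectic level $N$ structure on $A_0$.
Here $N\ge3$ is prime to $p$. We extend a chain to all $i\in\Z$ by
$A_{-i}=A_i^\vee$ and $A_{i+2g}=A_i$, so that $A_i\to A_{i+2g}$ is
multiplication by $p$. The projection from $\calA_I$ to the moduli space
$\calA_g$ of principally polarized abelian varieties is proper, and the
$p$-rank $0$ locus of $\calA_g$ is proper over $k$ (\cite{Oort74},
Theorem~1.1). Hence $\calS_I$ is proper over $k$.

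We denote Witt vectors by $\Witt$ and their Frobenius by $\sigma$. For a point
of $\calA_I$ with values in an algebraically closed field $K$, let $M_i$ be the
covariant Dieudonn\'e module of $A_{-i}$. These are $\Witt(K)$-lattices in one
isocrystal $(M_\Q,F)$, with $M_i\supset M_{i+1}$ and $M_{i+2g}=pM_i$. The
polarization $\lambda_0$ gives a symplectic form on $M_\Q$ such that
$\langle Fm,Fn\rangle=p\,\sigma\langle m,n\rangle$ and such that $M_{-i}$ is
dual to $M_i$. The \emph{Iwahori group} $\calI$ of the point is the group of
linear automorphisms of $M_\Q$ preserving the form and every $M_i$.

We put $i'=2g+1-i$, and write $(a,b]$ for the set of integers $i$ with
$a<i\le b$.

\subsection{Group-theoretic notation}
We realize the affine Weyl group $W_a$ of $\GSp_{2g}$ as the group of
bijections $w\colon\Z\to\Z$ with $w(i+2g)=w(i)+2g$ and $w(1-i)=1-w(i)$. The
simple reflection $s_j$, $0\le j\le g$, exchanges $i$ and $i+1$ for all
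$i\equiv\pm j \bmod 2g$. Let $\tau(i)=i+g$. The length $\ell$ and the Bruhat
order are carried over from $W_a$ to the coset $W_a\tau$, whose elements
satisfy
\begin{equation}\label{symmetry}
x(1-i)=2g+1-x(i).
\end{equation}
By definition of the order, if $x\le y$, then $x$ is reached from $y$ by
successive multiplications by reflections, each of which lowers the length. If
a reflection $r$ exchanges two integers $i<j$, then $xr>x$ if and only if
$x(i)<x(j)$. See \cite{BB}, Chapters 2 and 8.

The \emph{finite part} $\bar x$ of $x$ is the permutation which $x$ induces on
$\Z/2g\Z=\{1,\dots,2g\}$. It commutes with $i\mapsto i'$. The finite part of a
reflection has the form $(a\ a')$ if the reflection is conjugate to $s_0$ or
$s_g$, and the form $(a\ b)(a'\ b')$ otherwise.

For $\nu\in\{0,1\}^{2g}$ with $\nu(i)+\nu(i')=1$, the translation
$t^\nu\in W_a\tau$ is given by $t^\nu(i)=i+2g\,\nu(i)$ for $1\le i\le 2g$. It
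has trivial finite part and length $g(g+1)/2$. The admissible set $\Adm$
consists of the elements which are $\le t^\nu$ for some such $\nu$. By
Kottwitz and Rapoport (\cite{KR}, Theorem~4.5; see \cite{Karpman} for this
notation),
\[
\Adm=\{x\in W_a\tau;\ i\le x(i)\le i+2g\text{ for all }i\}.
\]

\subsection{The KR strata}\label{sec:KR}
By the Iwahori--Bruhat decomposition, a geometric point of $\calA_I$
determines a unique $x\in\Adm$ with the following property. There is a basis
$e_1,\dots,e_{2g}$ of $M_\Q$ with $\langle e_i,e_{i'}\rangle=1$ for $i\le g$
and $\langle e_i,e_j\rangle=0$ for $j\ne i'$ such that, putting
$e_{i+2g}=pe_i$,
\begin{equation}\label{basis}
M_i=\sum_{j>i}\Witt(K)\,e_j,\qquad FM_i=\sum_{j>i}\Witt(K)\,e_{x(j)}
\qquad(i\in\Z).
\end{equation}
The points with given $x$ form the KR stratum $\calA_x$. (Using the Hodge
filtrations $VM_i/pM_i$ instead of the $FM_i$ changes the label to
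$\tau^2x^{-1}$, which affects neither lengths nor the order.) The local model
diagram gives the following; see \cite{NG} and \cite{Haines}.

\begin{prop}\label{KRfacts}
For $x\in\Adm$, the stratum $\calA_x$ is non-empty, locally closed and of pure
dimension $\ell(x)$. Its closure is $\bigcup_{y\le x}\calA_y$.
\end{prop}

By \eqref{basis}, $F$ is bijective on $M_{i-1}/M_i$ if $x(i)=i$, and is zero on
it otherwise. In view of \eqref{symmetry}, the $p$-rank $0$ locus is therefore
the union of the strata indexed by
\begin{align*}
\Adm^{(0)}&=\{x\in W_a\tau;\ i<x(i)<i+2g\text{ for all }i\}\\
&=\{x\in\Adm;\ \bar x\text{ has no fixed point}\},
\end{align*}
as was shown by Ng\^o and Genestier \cite{NG}. This locus is closed and
contains $\calS_I$. On it, $FM_i$ and $VM_i$ are contained in $M_{i+1}$.

\section{The $p$-rank $0$ locus}\label{sec:prank}

\begin{prop}\label{count}
Let $x\in\Adm^{(0)}$.
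\begin{enumerate}
\item We have $\ell(x)\le g^2/2$.
\item If $\ell(x)=g^2/2$, then $\bar x$ is an involution which preserves
$\{1,\dots,g\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\nu$ with $x\le t^\nu$. Then $x=t^\nu r_1\cdots r_m$ with reflections
$r_j$ and $m\le g(g+1)/2-\ell(x)$. The permutation
$\bar x=\bar r_1\cdots\bar r_m$ moves all $2g$ letters, and each $\bar r_j$
moves at most four. So $m\ge g/2$, which proves (1).

If $\ell(x)=g^2/2$, then $m=g/2$, and the $\bar r_j$ move pairwise disjoint
sets of four letters. Thus $\bar x$ is an involution, and $\bar x(a)\ne a'$ for
all $a$. Suppose that it does not preserve $\{1,\dots,g\}$. Then one of the
$\bar r_j$ is $(a\ b')(b\ a')$ with $a<b\le g$, so that
\[
x(b)=a'<a+2g=x(b').
\]
Let $r$ be the reflection which exchanges $b$ and $b'$. Then $xr>x$. Moreover
$xr\in\Adm^{(0)}$, because $b<a+2g<b+2g$ and $b'<a'<b'+2g$. This contradicts
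(1).
\end{proof}

\begin{remark}
The value $[g^2/2]$ is attained for every $g$. Take $\nu=(1,0,\dots,1,0)$ and
multiply $t^\nu$ on the right by the $s_j$ with $j$ odd. Each of these
$\lceil g/2\rceil$ factors lowers the length by one, and together they move all
letters. So we also recover Theorem~1.2 of \cite{GY2}, that the $p$-rank $0$
locus has dimension $[g^2/2]$.
\end{remark}

\section{Flag varieties in the supersingular locus}\label{sec:flags}

\subsection{A union of superspecial strata}
Put
\[
c=g/2,\quad G=\Sp_g\times\Sp_g\quad\text{for even }g,\qquad
c=0,\quad G=\SL_g\quad\text{for odd }g.
\]
Let $W_G\subset W_a$ be generated by the $s_j$ with $j\ne c,g-c$. It consists of
the elements which preserve each of the intervals $(c+ng,\,c+(n+1)g]$,
$n\in\Z$. As a Coxeter group it is the Weyl group of $G$. So the length $d$ of
its longest element $w_G$ is the dimension of the flag variety of $G$, namely
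$g^2/2$ for even $g$ and $g(g-1)/2$ for odd $g$.

The elements of $W_G\tau$ are those elements of $W_a\tau$ which map each of the
intervals onto the next one. In particular they are admissible. By
Proposition~\ref{KRfacts},
\[
Y:=\bigcup_{x\in W_G\tau}\calA_x=\overline{\calA}_{w_G\tau}
\]
is non-empty, closed and of pure dimension $d$. At its points,
\begin{equation}\label{ssp}
FM_i=VM_i=M_{i+g}\qquad\text{for all }i\in c+g\Z.
\end{equation}
Thus $F^2M_c=pM_c$, and $Y\subseteq\calS_I$.

\begin{prop}[cf.~\cite{GY1}, Section~6]\label{flag}
Every irreducible component $Z$ of $Y$ is isomorphic to the full flag variety
of $G$.
\end{prop}

\begin{proof}
Give $A_{-c}$ the polarization and the level structure pulled back from $A_0$.
By \eqref{ssp}, at each $k$-point of $Z$ it has $a$-number $g$, so it is a
product of supersingular elliptic curves (\cite{Oort75}, Theorem~2). There are
finitely many such products, and an abelian variety has only finitely many
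polarizations of given degree up to automorphisms \cite{NN}. Since $Z$ is
integral, the morphism from $Z$ to the fine moduli scheme of polarized abelian
varieties with level structure defined by $A_{-c}$ is constant. In other words
$A_{-c}=B\times Z$, with constant polarization and level structure.

Consider the finite locally free group schemes
\[
H_i=\ker(B\times Z\to A_{i-c}),\qquad 0\le i\le 2g.
\]
A point of $Z$ with values in any $k$-scheme is determined by the pull-backs of
$H_c,\dots,H_{c+g}$. Indeed, these give the chain $A_0\to\dots\to A_g$, and the
polarizations and the level structure are determined by those of $B$.

By \eqref{ssp}, the fibers of $H_g$ and of $H_{2g}/H_g$ are isomorphic to
$\alpha_p^g$. In particular $H_g$ agrees with the Frobenius kernel $K_1$ of $B$
at every $k$-point. As $Z$ is reduced, $H_g=K_1\times Z$, and so
$H_{2g}/H_g=K_2\times Z$ with $K_2=B[p]/K_1$. Over any base, a finite locally
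free subgroup of $\alpha_p^g$ of order $p^i$ is determined by its Lie algebra,
which is a subbundle of rank $i$ (\cite{SGA3}, Exp.~$\mathrm{VII_A}$, \S7).
Taking the Lie algebras of the $H_i$ and the $H_{g+i}/H_g$ for $0\le i\le g$,
we get a monomorphism
\begin{align*}
Z&\to\Flag(\Lie K_1)&&\text{for odd }g,\\
Z&\to\Flag(\Lie K_1)\times\Flag(\Lie K_2)&&\text{for even }g.
\end{align*}
Since $Z$ is proper, it is a closed immersion. For odd $g$ the target is
integral of dimension $d=\dim Z$, and we are done.

Let $g$ be even. Up to a Frobenius twist, Dieudonn\'e theory identifies
$\Lie K_1$ with $M_{-c}/M_c$ and $\Lie K_2$ with $M_{-3c}/M_{-c}$, and the
flags attached to a $k$-point of $Z$ with those given by the $M_i$. The forms
$p\langle\ ,\ \rangle$ and $p^2\langle\ ,\ \rangle$ induce symplectic forms on
these two spaces, which depend only on the polarized abelian variety $B$. Both
flags are self-dual: the orthogonal complement of the image of $M_i$ is the
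image of $M_{-i}$ in the first space, and of $M_{-i-2g}$ in the second. Hence
the reduced scheme $Z$ is a closed subscheme of the product of the two
varieties of symplectic flags. This product is integral of dimension $d$, so it
equals $Z$.
\end{proof}

\subsection{The dimension, and the case of odd $g$}
The inclusion $Y\subseteq\calS_I$ and Proposition~\ref{count}~(1) give
\[
d\le\dim\calS_I\le[g^2/2],
\]
which is part (1) of Theorem~\ref{main}. Part (3) follows from
Proposition~\ref{flag} and the next statement.

\begin{prop}\label{odd}
For odd $g$, every irreducible component of $Y$ is an irreducible component of
$\calS_I$.
\end{prop}

\begin{proof}
Let $x=w_G\tau$. Since $w_G$ reverses each interval $(ng,(n+1)g]$, we have
$\bar x(i)=i'$ for all $i$. Suppose that a component of $Y$ lies in a strictly
larger irreducible closed subset of $\calS_I$. The generic point of this subset
lies in a stratum $\calA_y$ with $y\in\Adm^{(0)}$ and $y>x$. The Bruhat order
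is graded and the $p$-rank $0$ locus is closed, so there is also a
$y\in\Adm^{(0)}$ with $y>x$ and $\ell(y)=\ell(x)+1$.

A reduced word for $y\tau^{-1}$ contains $s_0$ or $s_g$, since it is longer than
$w_G$. Deleting a suitable letter gives a reduced word for $w_G$, which
contains neither. Hence $y=rx$ with $r$ conjugate to $s_0$ or $s_g$. But then
$\bar r=(a\ a')$ for some $a$, and $\bar y$ fixes $a$, a contradiction.
\end{proof}

\section{The top-dimensional components for even $g$}\label{sec:top}

\subsection{Deforming Frobenius}
We use the classification of formal $p$-divisible groups by displays
(\cite{Zink}, \cite{Lau}). Over a $k$-algebra $R$, the category of formal
$p$-divisible groups is equivalent to the category of nilpotent displays
$(P,Q,F,F_1)$. The equivalence commutes with base change, and with duality when
the dual display is nilpotent as well. Over a perfect field, the group with
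covariant Dieudonn\'e module $M$ corresponds to $(M,VM,F,V^{-1})$. A display is
nilpotent as soon as some iterate of its linearized Verschiebung $V^\sharp$ is
divisible by~$p$.

\begin{lm}\label{deform}
Let $z\in\calA_x(k)$, and suppose that an open neighborhood of $z$ in $\calA_x$
is contained in $\calS_I$. Let $F$ and $\calI$ be the Frobenius and the Iwahori
group of $z$. Then for all $u,v\in\calI$, all slopes of $uFv$ are equal to
$1/2$.
\end{lm}

\begin{proof}
Since $uFv$ is conjugate to $vuF$, we may assume that $v=1$. We first join $1$
to $u$ by a curve. By the Iwahori factorization, $u$ is a product of root group
elements $u_\alpha(a)\in\calI$ with $a\in\Witt(k)$, and of values $\chi(b)$ of
cocharacters of the diagonal torus with $b\in\Witt(k)^\times$. Replace each $a$
by $a[t]$ and each $b$ by $1+(b-1)[t]$, where $[t]$ is the Teichm\"uller lift
of a variable. Let $R$ be obtained from $k[t]$ by inverting the finitely many
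polynomials $1+(\bar b-1)t$; none of them vanishes at $0$ or $1$. We get a
symplectic automorphism $\gamma$ of the chain $P_i=\Witt(R)\otimes M_i$ with
$\gamma(0)=1$ and $\gamma(1)=u$.

Let $(P_i,Q_i,F,F_1)$ be the base change to $R$ of the display of $M_i$. Since
$\gamma$ preserves the chain and the form, the quadruples
$(P_i,Q_i,\gamma F,\gamma F_1)$ again form a periodic self-dual chain of
displays. They are nilpotent: their Verschiebung is $V^\sharp\gamma^{-1}$, and
$VM_i\subseteq M_{i+1}$, so its $2g$-th iterate is divisible by $p$. We obtain
a periodic self-dual chain $X_\bullet$ of $p$-divisible groups over $R$. Its
fiber at $t=0$ is the chain of $z$, and its fiber at $t=1$ has Frobenius $uF$.
In every geometric fiber the relative position \eqref{basis} is $x$, as one
sees from the basis $\gamma e_i$.

By the Serre--Tate theorem (\cite{KatzST}, Theorem~1.2.1), deforming abelian
varieties and homomorphisms between them is the same as deforming their
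$p$-divisible groups and the induced homomorphisms. So $X_\bullet$ defines a
formal deformation of $z$ over $k[[t]]$, which is algebraizable because it is
polarized. The generic point of the resulting morphism
$\operatorname{Spec}k[[t]]\to\calA_I$ lies in $\calA_x$ and specializes to $z$,
so by hypothesis it is supersingular. Thus $X_\bullet$ is supersingular at the
generic point of $\operatorname{Spec}R$. Supersingularity is a closed condition
(\cite{KatzSF}, Theorem~2.3.1), so the fiber at $t=1$ is supersingular too.
\end{proof}

\subsection{Two pairs side by side}

\begin{lm}\label{pairs}
Let $x\in\Adm^{(0)}$ be such that $\bar x$ is an involution preserving
$\{1,\dots,g\}$. Suppose that there are $1\le a_1<a_2<a_3<a_4\le g$ with
$\bar x(a_1)=a_2$ and $\bar x(a_3)=a_4$. Then $\calS_I$ contains no non-empty
open subset of $\calA_x$.
\end{lm}

\begin{proof}
Take any $z\in\calA_x(k)$ and a basis as in \eqref{basis}. Let $F_x$ be the
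$\sigma$-linear map with $F_xe_i=e_{x(i)}$. Then $F_xM_i=FM_i$. Because
$\bar x$ preserves $\{1,\dots,g\}$, we also have
$\langle F_xe_i,F_xe_j\rangle=p\langle e_i,e_j\rangle$. Hence $F_x=Fv$ with
$v\in\calI$. By Lemma~\ref{deform}, it suffices to find $u\in\calI$ such that
$uF_x$ has a slope other than $1/2$.

Put $a_{9-j}=a_j'$ for $1\le j\le4$, so that $a_1<\dots<a_8$, and let
$f_j=e_{a_j}$. For $1\le j\le 4$ we have
\[
\langle f_j,f_{9-j}\rangle=1,\qquad F_xf_{2j-1}=f_{2j},\qquad
F_xf_{2j}=pf_{2j-1}.
\]
Define $u$ by
\[
f_2\mapsto f_2+f_3,\quad f_4\mapsto f_4+f_5,\quad f_6\mapsto f_6-f_7,\quad
f_8\mapsto f_8+pf_1,
\]
fixing the other vectors among $e_1,\dots,e_{2g}$. This map is symplectic, and
$ue_i\equiv e_i \bmod M_i$ for all $i$, so $u\in\calI$. The span of the $f_j$
is stable under $uF_x$. In the basis $f_1,f_3,f_5,f_7,f_2,f_4,f_6,f_8$, the
restriction of $uF_x$ has the block matrix
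\[
\begin{pmatrix}C&p\\1&0\end{pmatrix},\qquad\text{where}\quad
C=\begin{pmatrix}0&0&0&p\\1&0&0&0\\0&1&0&0\\0&0&-1&0\end{pmatrix}.
\]
Its entries are fixed by $\sigma$, so the slopes are the valuations of its
eigenvalues. Since $\det(T-C)=T^4+p$, its characteristic polynomial is
\[
\det(T^2-p-TC)=(T^2-p)^4+pT^4.
\]
The coefficient $6p^2+p$ of $T^4$ has valuation $1$. If all roots had valuation
$1/2$, this valuation would be at least $2$. (In fact the slopes are $1/4$ and
$3/4$.)
\end{proof}

\subsection{End of the proof}
Together with Proposition~\ref{flag}, the following proposition gives part (2)
of Theorem~\ref{main}.

\begin{prop}
For even $g$, every irreducible component $Z$ of $\calS_I$ of dimension $g^2/2$
is an irreducible component of $Y$.
\end{prop}

\begin{proof}
Let $\calA_x$ be the stratum containing the generic point of $Z$. Then
$x\in\Adm^{(0)}$ and $\ell(x)\ge\dim Z=g^2/2$. By Proposition~\ref{count},
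equality holds, and $\bar x$ is an involution which divides $\{1,\dots,g\}$
into $c=g/2$ pairs. As $\dim Z=\dim\calA_x$, the set $Z$ contains a non-empty
open subset of $\calA_x$.

By Lemma~\ref{pairs}, the larger member of a pair never precedes the smaller
member of another pair. So the smaller members are $1,\dots,c$, and the larger
ones are $c+1,\dots,2c$. This means that $x$ maps $(0,c]$ onto $(c,2c]$, and
$(c,2c]$ onto $(4c,5c]$. By \eqref{symmetry} and periodicity, it maps $(-c,0]$
onto $(2c,3c]$, and $(2c,3c]$ onto $(3c,4c]$. Altogether
\[
x\bigl((-c,c]\bigr)=(c,3c],\qquad x\bigl((c,3c]\bigr)=(3c,5c],
\]
that is, $x\in W_G\tau$. Hence $Z\subseteq Y\subseteq\calS_I$, and the claim
follows.
\end{proof}

\end{document}
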